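\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ldim}{ldim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\etd}{etd}
\DeclareMathOperator{\ecl}{ecl}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\ga}{\mathbb{G}_\mathrm{a}}
\newcommand{\gm}{\mathbb{G}_\mathrm{m}}
\newcommand{\ECF}{\ensuremath{\mathbf{ECF}}}
\newcommand{\abar}{{\bar a}}
\newcommand{\bbar}{{\bar b}}
\newcommand{\sbar}{{\bar s}}
\newcommand{\ubar}{{\bar u}}
\newcommand{\xbar}{{\bar x}}
\newcommand{\ybar}{{\bar y}}
\newcommand{\subs}{\subseteq}
\newcommand{\minus}{\smallsetminus}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{prop}{Proposition}[section]
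\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{fact}[prop]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\title[Exponentially closed fields over the kernel]{Exponentially closed fields saturated over the kernel: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03C65, 03C50}
\keywords{Exponential fields, predimension, saturated models, Schanuel property}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kirby and Zilber that the class \ECF\ of exponentially closed fields has a unique model saturated over its kernel, for each $\aleph_0$-saturated ring of integers and each large enough cardinality. The proof also covers cardinality continuum. We further show, unconditionally, that \ECF\ is not an elementary class, which corrects their account of its relation to the conjecture on intersections with tori.
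\end{abstract}
\maketitle

\section{Introduction}

\subsection{Exponentially closed fields}

In \cite{KZ}, Kirby and Zilber relaxed the axioms of Zilber's pseudo-exponential field $\B$ \cite{Z05} so as to allow non-standard integers. Given an exponential field $F$, put
\[\ker(F)=\{x\in F: e^x=1\},\qquad Z(F)=\{r\in F: r\ker(F)\subs\ker(F)\}.\]
Their class \ECF\ consists of the $F$ satisfying four axioms, for which we keep their labels.
\begin{description}
\item[1. ELA-field] The field $F$ is algebraically closed of characteristic zero, and $\exp:(F,+)\to F^\times$ is a surjective homomorphism.
\item[2$'$. Kernel] The ring $Z(F)$ is a model of $\Th(\Z;+,\cdot)$, and $\ker(F)=\tau Z(F)$ for some $\tau$ transcendental over $Z(F)$.
\item[3$'$. Schanuel property over the kernel] Every finite tuple $\xbar$ satisfies
\[\td(\xbar,e^\xbar/\ker(F))\ge\ldim_\Q(\xbar/\ker(F)).\]
\item[4. Strong exponential-algebraic closedness (SEAC)] For each free and rotund $V\subs G^n$ of dimension $n$, and each finite $S\subs F$, some point $(\xbar,e^\xbar)$ with $\xbar\in F^n$ is generic in $V$ over $S$.
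\end{description}
Here $\td$ and $\ldim_\Q$ are relative transcendence degree and relative $\Q$-linear dimension, and $G=\ga\times\gm$. Varieties are irreducible and defined over $F$. Each $V$ comes with a finitely generated field of definition $k_V$, and \emph{generic over $S$} means generic over $k_V(S)$. Writing $(\bar X,\bar Y)$ for the coordinates of $G^n$, we call $V$ \emph{free} if for $\ubar\in\Z^n\minus\{0\}$ neither $\ubar\cdot\bar X=\sum u_iX_i$ nor $\bar Y^\ubar=\prod Y_i^{u_i}$ is constant on $V$. An integer $n\times n$ matrix $T$ acts on $G^n$, additively on $\bar X$ and multiplicatively on $\bar Y$, and $V$ is \emph{rotund} if $\dim T\cdot V\ge\rk T$ for every $T$.

\subsection{Saturation over the kernel}

For an infinite cardinal $\lambda$, \emph{$\lambda$-SEAC} is axiom 4 with $S$ allowed to be any set of size less than $\lambda$. Following \cite[Definition~4.2]{KZ}, $F$ is \emph{saturated over its kernel} if it satisfies $|F|$-SEAC and its exponential transcendence degree $\etd(F)$, recalled in section~\ref{ecl section}, equals $|F|$. Our purpose is to give a short proof of the main theorem about \ECF, which is \cite[Theorem~1.1]{KZ}.

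\begin{theorem}\label{main}
Let $R$ be an $\aleph_0$-saturated model of $\Th(\Z;+,\cdot)$ and let $\lambda\ge|R|$. There is $M\in\ECF$ of cardinality $\lambda$ which has $Z(M)=R$ and is saturated over its kernel. It is unique up to isomorphism over $R$.
\end{theorem}

Saturation of $R$ forces $\lambda\ge2^{\aleph_0}$. Kirby and Zilber assume $\lambda>2^{\aleph_0}$, and remark after their Theorem~4.4 that they expect this to be unnecessary. Our proof does not need it.

\subsection{Comparison with earlier work}

The only earlier proof we know is the one in \cite{KZ}. It is a back-and-forth argument between ELA-subfields of cardinality less than $\lambda$. As the kernel may have cardinality $\lambda$, it has to be enlarged along the way. This calls for a chain of elementary submodels of $R$, a theory of kernel extensions and semistrong embeddings, and two further transfinite inductions to control free ELA-closures.

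We put the whole kernel into the first partial isomorphism, and measure the size of a domain $A$ by the transcendence degree of $\exp(A)$. In this sense the kernel has size zero. That is enough for $\lambda$-SEAC to apply, because when $A$ is strong, an exponential point which is generic over $\exp(A)$ is automatically generic over $A$ too. None of the machinery just listed is then needed. Existence is proved by one direct recursion, with no amalgamation. Besides textbook algebra and model theory, the only result we import is Fact~\ref{ecl fact}, which serves to define $\etd$ and to translate it into predimensions.

The individual tools are known. Predimensions come from \cite{Hru} and \cite{Z05}. The passage from multiplicative independence to genericity is used for other purposes in the proofs of \cite[Lemma~5.1 and Theorem~5.4]{KZ}, and our choice of logarithms is the \emph{very full kernel} argument of \cite[Lemma~3.4 and Proposition~3.13]{KZ}. Kirby works with $\Q$-subspaces in place of partial exponential fields in \cite{KQ}. Kernel-preserving strong extensions are analysed in \cite{FPEF} and, using good bases, in \cite{BK}; these are the closest in method to our extension step. Lemma~\ref{kummer} is the easy case of the thumbtack lemma \cite{Z06,BZ}, with a standard proof by valuations. For constructions of exponential maps one step at a time, see \cite{FPEF,Man}.

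\subsection{\ECF\ and CIT}

For irreducible $W\subs\gm^n$, let $W^{atyp}$ be the union, over all algebraic subgroups $H$, of the components of $W\cap H$ of dimension greater than $\dim W+\dim H-n$. The conjecture on intersections with tori, CIT, predicts that $W^{atyp}$ is a proper closed subset of $W$ whenever $W$ lies in no proper algebraic subgroup. (This usual proviso is not displayed in \cite{KZ}; it excludes trivial counterexamples such as $W=\{1\}$.)

Theorem~1.3 of \cite{KZ} states that if CIT holds then \ECF\ is the class of models of $\Th(\B)$, and Theorem~1.4 that if CIT fails then \ECF\ is not elementary. It turns out that the second conclusion needs no hypothesis.

\begin{theorem}\label{not elementary}
The class \ECF\ is not elementary. Moreover, no $F\in\ECF$ with $Z(F)\ne\Z$ is elementarily equivalent to $\B$.
\end{theorem}

This strengthens \cite[Theorem~1.4]{KZ}. It also shows that the conclusion of \cite[Theorem~1.3]{KZ} is false. That theorem is therefore equivalent to the failure of CIT, and we do not prove it. The gap in its proof is identified in section~\ref{gap}, and has no bearing on Theorem~\ref{main}.

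\subsection{Outline of the paper}

Section~2 proves Theorem~\ref{not elementary}, and is not used afterwards. Section~3 collects the algebra we need. Theorem~\ref{main} is proved in section~4, and section~5 records an unconditional form of completeness.

\section{The Schanuel property and the integers}

\subsection{Defining the standard integers}

Let $\nu(r)$ be the formula
\[r\in Z\ \wedge\ \exists \ell\,[\,e^\ell=2\ \wedge\ e^{r\ell}\in Z\,].\]

\begin{prop}\label{N}
In any model $F$ of axioms 1, 2$'$ and 3$'$, the formula $\nu$ defines the set $\N$ of standard natural numbers.
\end{prop}
\begin{proof}
Every $r\in\N$ satisfies $\nu$. Conversely, let $\ell$ witness $\nu(r)$, and put $k=\Q(\ker(F))$, a field which contains $Z(F)$. Since $2$ is not a root of unity, $\ell$ is outside the $\Q$-span of the kernel, so by axiom 3$'$ it is transcendental over $k$.

The elements $\ell,r\ell,e^\ell,e^{r\ell}$ all lie in $k(\ell)$. By axiom 3$'$ again, $\ell$ and $r\ell$ are linearly dependent over the kernel, so $(u+vr)\ell\in k$ for some integers $u,v$, not both zero. As $u+vr\in k$ and $\ell\notin k$, we get $u+vr=0$. Hence $r\in\Q\cap Z(F)=\Z$, and $2^r\in Z(F)$ gives $r\ge0$.
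\end{proof}

\begin{proof}[Proof of Theorem~\ref{not elementary}]
By the proposition, a member $F$ of \ECF\ satisfies the sentence $(\forall r\in Z)[\nu(r)\vee\nu(-r)]$ exactly when $Z(F)=\Z$. Since $\B\in\ECF$ and $Z(\B)=\Z$, the second assertion follows. By compactness, $\B$ has an elementary extension with non-standard integers, and this cannot belong to \ECF.
\end{proof}

\subsection{Uniformity in parameters}\label{gap}

The first-order scheme for axiom 3$'$ in \cite{KZ} relies on the assertion, in section~2.3 there, that CIT makes $W^{atyp}$ definable uniformly in the parameters of $W$. Consider the one-point varieties $W_p=\{(2,p)\}\subs\gm^2$. The set $W_p^{atyp}$ is non-empty precisely when $2$ and $p$ are multiplicatively dependent, which is not a constructible condition on $p$. Restricting to integer parameters does not bound the exponents in the dependence, as $p=2^N$ shows. Taking $N$ non-standard leads to the argument above.

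The proof of \cite[Theorem~1.5]{KZ}, which deduces SEAC from a weaker closedness axiom under CIT, passes to $\aleph_0$-saturated models of axioms 1, 2$'$ and 3$'$. By Proposition~\ref{N} there are none, so that theorem needs a different proof. We make no claim about its truth.

\section{Some algebra over the kernel}

\subsection{Strong subspaces}

Let $F$ be an ELA-field. By a \emph{subspace} we always mean a $\Q$-linear subspace which contains $\ker(F)$. The smallest is the span $K_F$ of the kernel, and $\exp(K_F)$ is the group of roots of unity. For a subspace $A$, let $\wh A$ be the algebraic closure of $\Q(A\cup\exp(A))$ in $F$. A \emph{finite extension} of $A$ is a subspace $X=A+\gen\xbar$ spanned over $A$ by a finite tuple. Its \emph{predimension} is
\[\delta(X/A)=\td(\wh X/\wh A)-\dim_\Q(X/A)=\td(\xbar,e^\xbar/\wh A)-\ldim_\Q(\xbar/A),\]
also written $\delta(\xbar/A)$. We call $A$ \emph{strong} if $\delta(X/A)\ge0$ for all finite extensions $X$. Thus axiom 3$'$ says that $K_F$ is strong.

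\begin{lemma}\label{basic}
Let $X$ be a finite extension of $A$.
\begin{enumerate}[(a)]
\item If $Y$ is a finite extension of $X$ then $\delta(Y/A)=\delta(Y/X)+\delta(X/A)$.
\item If $A$ is strong and $\delta(X/A)=0$ then $X$ is strong.
\item For any subspace $C\supseteq A$, we have $\delta(X/A)\ge\delta((X+C)/C)+\delta((X\cap C)/A)$.
\item The union of a chain of strong subspaces is strong.
\end{enumerate}
\end{lemma}
\begin{proof}
Both dimensions add in towers, which gives (a) and hence (b). A basis of $X$ over $X\cap C$ is a basis of $X+C$ over $C$, and transcendence degree cannot rise when the base field grows. So $\delta(X/(X\cap C))\ge\delta((X+C)/C)$, and (c) follows from (a). For (d), both dimensions of a finite tuple over the union are attained over some member of the chain.
\end{proof}

\subsection{Exponential algebraicity}\label{ecl section}

An element belongs to $\ecl(S)$ if it is a coordinate of a solution $\xbar\in F^n$ of a system $p_1(\bar X,e^{\bar X})=\dots=p_n(\bar X,e^{\bar X})=0$, where the $p_i$ are polynomials over $\Q(S)$, and the formal Jacobian determinant of the system is non-zero at $\xbar$. We use the following consequence of Ax's theorem \cite{Ax}.

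\begin{fact}[{\cite[Theorems~1.1 and~1.2, Lemma~3.3]{EAEF}}]\label{ecl fact}
In any exponential field, $\ecl$ is a pregeometry whose closed sets are subfields closed under $\exp$. If $\etd$ denotes its dimension, then for closed $C$ and every finite $\xbar$,
\[\td(\xbar,e^\xbar/C)-\ldim_\Q(\xbar/C)\ge\etd(\xbar/C).\]
\end{fact}

The next lemma is a relative form of a case of \cite[Theorem~1.3]{EAEF}.

\begin{lemma}\label{ecl}
Let $A$ be strong and $c\in F$.
\begin{enumerate}[(a)]
\item $c\in\ecl(A)$ if and only if $c$ lies in a finite extension $X$ with $\delta(X/A)=0$.
\item $c\notin\ecl(A)$ if and only if $c,e^c$ are algebraically independent over $\wh A$ and $A+\gen c$ is strong.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\xbar$ witness $c\in\ecl(A)$, and put $L=\wh A(\xbar,e^\xbar)$. The derivations $\partial$ of $L$ over $\wh A$ form an $L$-vector space of dimension $\td(L/\wh A)$. The expression $\partial(e^{\ubar\cdot\xbar})/e^{\ubar\cdot\xbar}-\partial(\ubar\cdot\xbar)$ is additive in $\ubar\in\Z^n$ and vanishes when $\ubar\cdot\xbar\in A$. So the linear conditions $\partial e^{x_i}=e^{x_i}\partial x_i$ on $\partial$ have rank at most $\ldim_\Q(\xbar/A)$. By the chain rule and the Jacobian condition they force $\partial\xbar=0$, hence $\partial=0$. Thus $\delta(\xbar/A)\le0$, with equality since $A$ is strong.

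Conversely, suppose $\delta(X/A)=0$ and put $C=\ecl(A)$. Since $A$ is strong, Lemma~\ref{basic}(c) gives $\delta((X+C)/C)\le0$, so $X\subs C$ by Fact~\ref{ecl fact}. This proves (a).

By (a), $c\notin\ecl(A)$ if and only if $\delta(X/A)\ge1$ for every finite extension $X$ containing $c$. Now $\delta(c/A)\le1$, with equality exactly when $c,e^c$ are algebraically independent over $\wh A$. So (b) follows from Lemma~\ref{basic}(a).
\end{proof}

\subsection{Roots and logarithms}

Let $k$ be an algebraically closed subfield of $F$. We call $\xbar\in F^n$ \emph{good} over $k$ if $[k(\xbar,e^{\xbar/r}):k(\xbar,e^\xbar)]=r^n$ for all $r\ge1$. For instance, a single element $x$ is good if $e^x$ is transcendental over $k(x)$.

\begin{lemma}\label{kummer}
If $e^{\ubar\cdot\xbar}\notin k$ for all $\ubar\in\Z^n\minus\{0\}$, then $\xbar/m$ is good over $k$ for some $m\ge1$.
\end{lemma}
\begin{proof}
Write $L_r=k(\xbar,e^{\xbar/r})$. By Kummer theory \cite[VI, Theorem~8.1]{Lang}, $[L_r:L_1]=r^n/\kappa(r)$, where $\kappa(r)$ counts the $\ubar\in(\Z/r\Z)^n$ for which $e^{\ubar\cdot\xbar}$ is an $r$th power in $L_1$.

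Each $t\in L_1\minus k$ has non-zero value under some valuation $v:L_1^\times\to\Z$: include $t$ in a transcendence basis over $k$, and extend the $t$-adic valuation from the rational function field to its finite extension $L_1$. By the hypothesis, the vectors $(v(e^{x_1}),\dots,v(e^{x_n}))$ therefore span $\Q^n$. Take $n$ of them as the rows of a matrix $T$ with determinant $d\ne0$. If $e^{\ubar\cdot\xbar}$ is an $r$th power then $T\ubar\equiv0$, and so $d\ubar\equiv0\pmod r$. Hence $\kappa(r)\le|d|^n$.

Choose $m$ with $\kappa(m)$ maximal. Then $[L_{mr}:L_m]=r^n\kappa(m)/\kappa(mr)\ge r^n$, and the opposite inequality is clear.
\end{proof}

If $F$ satisfies axiom 2$'$, then $Z(F)\cap\Q=\Z$ and $Z(F)=\Z+rZ(F)$ for each $r\ge1$. The first equality shows that $e^{\tau/r}$ is a primitive $r$th root of unity.

\begin{lemma}\label{log}
Let $F\in\ECF$ with $Z(F)$ $\aleph_0$-saturated. Suppose $c_r\in F^\times$ satisfy $c_{rs}^s=c_r$ for all $r,s\ge1$. Then there is $y\in F$ with $e^{y/r}=c_r$ for all $r$.
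\end{lemma}
\begin{proof}
Choose $t$ with $e^t=c_1$. Then $c_r=e^{t/r}e^{j_r\tau/r}$ for some integers $j_r$, and $j_{rs}\equiv j_r\pmod r$. So any finitely many of the congruences $z\equiv j_r\pmod r$ have a common solution. By saturation some $z\in Z(F)$ solves them all. Take $y=t+z\tau$.
\end{proof}

\section{Models saturated over the kernel}

\subsection{Existence}

\begin{prop}\label{existence}
Let $R\models\Th(\Z;+,\cdot)$ and let $\lambda\ge|R|$ be uncountable. There is $M\in\ECF$ of cardinality $\lambda$, saturated over its kernel, with $Z(M)=R$.
\end{prop}
\begin{proof}
Let $\tau$ be an indeterminate, and let $M$ be an algebraically closed field of transcendence degree $\lambda$ over $R[\tau]$, so $|M|=\lambda$. We define $\exp$ on an increasing chain $(D_\alpha)_{\alpha<\lambda}$ of $\Q$-subspaces of $M$, always with kernel $\tau R$. The notation $\wh D_\alpha$ makes sense as soon as $\exp$ is defined on $D_\alpha$.

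Let $D_0$ be the span of $\tau R$. As $R\cap\Q=\Z$ and $R=\Z+rR$ for all $r\ge1$, we have $D_0/\tau R\cong\Q/\Z$. Define $\exp$ on $D_0$ by identifying this quotient with the roots of unity in $M$.

\medskip
\noindent\textbf{The recursion.}
There are $\lambda$ tasks: to put a given $c\in M$ into the domain, to put a given $c\in M^\times$ into the image, and to add a point to a given free rotund variety $V\subs G^n$ over $M$, of any dimension. List them in a sequence of length $\lambda$ in which each occurs $\lambda$ times. We take unions at limits and add finitely many dimensions at each step, so $M$ has transcendence degree $\lambda$ over each $\wh D_\alpha$. At step $\alpha$, take $t\in M\minus\wh D_\alpha$ and choose a point $(\abar,\bbar)\in G^n(M)$ according to the task:
\begin{itemize}
\item $(c,t)$, to put $c$ into the domain;
\item $(t,c)$, to put $c$ into the image;
\item a generic point of $V$ over $\wh D_\alpha$, for the task $V$.
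\end{itemize}
In the first two cases $n=1$, and we do nothing if $c$ is already there. The chosen point satisfies:
\begin{enumerate}[(i)]
\item $\ubar\cdot\abar\notin D_\alpha$ and $\bbar^\ubar\notin\exp(D_\alpha)$ for all $\ubar\in\Z^n\minus\{0\}$;
\item $\td(T\cdot(\abar,\bbar)/\wh D_\alpha)\ge\rk T$ for every integer $n\times n$ matrix $T$.
\end{enumerate}
For $V$, these follow from freeness and rotundity. For the other tasks they are immediate, once we note that $\exp(D_\alpha)$ is divisible and contains all roots of unity, so contains $c$ if it contains some $c^u$ with $u\ne0$.

Put $D_{\alpha+1}=D_\alpha+\gen\abar$. By the first half of (i) and the divisibility of $M^\times$, we can extend $\exp$ to $D_{\alpha+1}$ with $e^\abar=\bbar$. By the second half, the kernel does not grow. After $\lambda$ steps $M$ is an ELA-field with kernel $\tau R$. Hence $Z(M)=R$ and axiom 2$'$ holds.

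\medskip
\noindent\textbf{Each $D_\alpha$ is strong.}
A subspace $Y$ between $D_\beta$ and $D_{\beta+1}$ is spanned over $D_\beta$ by some $T\abar$, so $\delta(Y/D_\beta)\ge0$ by (ii). Now we show by induction on $\beta\ge\alpha$ that $\delta(X/D_\alpha)\ge0$ for all finite extensions $X\subs D_\beta$ of $D_\alpha$. At a limit, $X$ lies in an earlier member of the chain. For $X\subs D_{\beta+1}$, apply Lemma~\ref{basic}(c) with $C=D_\beta$. So $D_\alpha$ is strong, and the case $\alpha=0$ is axiom 3$'$.

\medskip
\noindent\textbf{Saturation.}
The variety $G$ is itself free and rotund. If $a$ is added for this task at step $\alpha$, then $a\notin\ecl(D_\alpha)$ by Lemma~\ref{ecl}(b). These $\lambda$ elements are thus $\ecl$-independent, so $\etd(M)=\lambda$.

Let $V\subs G^n$ be free and rotund of dimension $n$, and let $|S|<\lambda$. We have added $\lambda$ exponential points to $V$, any $N$ of which have transcendence degree $Nn$ over $k_V$. If $N$ of them fail to be generic over a finite tuple $\sbar$, then $Nn\le|\sbar|+N(n-1)$, so $N\le|\sbar|$. Since $S$ has fewer than $\lambda$ finite tuples, one of the points is generic over all of them, and hence over $S$. So $M$ satisfies $\lambda$-SEAC, and in particular axiom~4.
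\end{proof}

\subsection{Partial isomorphisms}

From now on $F,M\in\ECF$.

\begin{defn}
Let $A\subs F$ and $B\subs M$ be strong subspaces. A \emph{partial isomorphism} from $A$ to $B$ is a field isomorphism $f:\wh A\to\wh B$ such that $f(A)=B$ and $f(e^a)=e^{f(a)}$ for all $a\in A$. Its \emph{size} is $\td(\exp(A)/\Q)$, which equals $\td(\exp(B)/\Q)$.
\end{defn}

\begin{lemma}\label{base}
Every ring isomorphism $\theta:Z(F)\to Z(M)$ extends to a partial isomorphism from $K_F$ to $K_M$. This has size $0$.
\end{lemma}
\begin{proof}
Let $\tau,\tau'$ generate the two kernels, and let $Q$ be the fraction field of $Z(F)$. Extend $\theta$ to $Q(\tau)$ by $\tau\mapsto\tau'$. The cyclotomic polynomials are irreducible over $Q$, since $Q\equiv\Q$, and hence over $Q(\tau)$. So we may extend further by $e^{\tau/r}\mapsto e^{\tau'/r}$, compatibly for all $r$, and then to an isomorphism $f:\wh K_F\to\wh K_M$.

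An element of $K_F$ has the form $z\tau/r$ with $z\in Z(F)$, so $f(K_F)=K_M$. Both $z$ and $\theta(z)$ are congruent modulo $r$ to the same $j\in\Z$, so $f(e^{z\tau/r})=e^{j\tau'/r}=e^{\theta(z)\tau'/r}$. Finally, $K_F$ and $K_M$ are strong by axiom 3$'$.
\end{proof}

Let $f$ be a partial isomorphism from $A$ to $B$. We say that $\ybar\in M^n$ \emph{matches} $\xbar\in F^n$ if $f$ extends to a field embedding with $\xbar\mapsto\ybar$ and $e^{\xbar/r}\mapsto e^{\ybar/r}$ for all $r\ge1$.

\begin{lemma}\label{match}\
\begin{enumerate}[(a)]
\item If $\xbar$ is good over $\wh A$ and $f$ extends to a field embedding with $(\xbar,e^\xbar)\mapsto(\ybar,e^\ybar)$, then $\ybar$ matches $\xbar$.
\item If $\ybar$ matches $\xbar$, then $f$ extends to a partial isomorphism from $A+\gen\xbar$ to $B+\gen\ybar$, provided that these are strong. They are strong if $\delta(\xbar/A)=0$.
\end{enumerate}
\end{lemma}
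\begin{proof}
For (a), put $L=\wh A(\xbar,e^\xbar)$. Comparing degrees shows that $L(e^{\xbar/r})$ is the quotient of $L[U_1,\dots,U_n]$ by the relations $U_i^r=e^{x_i}$. So we may send $e^{\xbar/r}$ to $e^{\ybar/r}$, and these maps agree as $r$ varies.

For (b), the embedding maps $A+\gen\xbar$ onto $B+\gen\ybar$ and commutes with $\exp$ there, so it suffices to extend it to algebraic closures. It also shows that $\delta(\ybar/B)=\delta(\xbar/A)$, so the last statement follows from Lemma~\ref{basic}(b).
\end{proof}

\subsection{The extension step}

\begin{prop}\label{step}
Let $\lambda$ be infinite. Suppose that $M$ satisfies $\lambda$-SEAC, that $\etd(M)\ge\lambda$, and that $Z(M)$ is $\aleph_0$-saturated. Let $f$ be a partial isomorphism from $A$ to $B$ of size less than $\lambda$, and let $c\in F$. Then $f$ extends to a partial isomorphism from a finite extension of $A$ containing $c$.
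\end{prop}
\begin{proof}
Let $S$ be a transcendence basis of $\Q(\exp(B))$, so $|S|<\lambda$.

First suppose $c\notin\ecl(A)$. For $b\in B$, the element $e^b$ is algebraic over $\Q(S)$, and $b$ is a non-singular solution of $e^X=e^b$. So $B\subs\ecl(S)$, and there is $y\in M\minus\ecl(B)$. By Lemma~\ref{ecl}(b), the pairs $c,e^c$ and $y,e^y$ are algebraically independent over $\wh A$ and $\wh B$ respectively, and both $A+\gen c$ and $B+\gen y$ are strong. As $c$ is good over $\wh A$, Lemma~\ref{match} gives the extension.

Now suppose $c\in\ecl(A)$. By Lemma~\ref{ecl}(a), $c$ lies in a finite extension $X$ with $\delta(X/A)=0$. We extend $f$ to $X$ by induction on $n=\dim_\Q(X/A)$. For $n>0$ it is enough to match some tuple $\xbar$ from $X$, not contained in $A$, with $\delta(\xbar/A)=0$. Indeed, Lemma~\ref{match}(b) then extends $f$ to $A+\gen\xbar$, the size stays below $\lambda$, and $X$ has predimension $0$ over this larger subspace. There are three cases.

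\medskip
\noindent\textbf{Case 1)} Some $x\in X\minus A$ lies in $\wh A$. Put $y=f(x)\in\wh B\minus B$. As $A$ and $B$ are strong, $e^x$ is transcendental over $\wh A$ and $e^y$ is transcendental over $\wh B$. So $\delta(x/A)=0$, $x$ is good, and $y$ matches $x$ by Lemma~\ref{match}(a).

\medskip
\noindent\textbf{Case 2)} Some $x\in X\minus A$ has $e^x\in\wh A$. Then all the $e^{x/r}$ lie in $\wh A$, and Lemma~\ref{log} gives $y\in M$ with $e^{y/r}=f(e^{x/r})$ for all $r$. If $y=f(a)$ with $a\in A$, then $e^a=e^x$, so $x\in a+\ker(F)\subs A$, which is false. Hence $y\notin B$. As $A$ and $B$ are strong, $x$ is transcendental over $\wh A$ and $y$ is transcendental over $\wh B$. So $\delta(x/A)=0$ and $y$ matches $x$.

\medskip
\noindent\textbf{Case 3)} Neither case applies. Take a basis $\xbar$ of $X$ over $A$. For non-zero $\ubar\in\Z^n$, neither $\ubar\cdot\xbar$ nor $e^{\ubar\cdot\xbar}$ lies in $\wh A$. By Lemma~\ref{kummer} we may therefore take $\xbar$ to be good over $\wh A$, and the locus $V$ of $(\xbar,e^\xbar)$ over the algebraically closed field $\wh A$ is free. It has dimension $n$ since $\delta(\xbar/A)=0$. It is rotund since $A$ is strong:
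\[\dim T\cdot V=\td(T\xbar,e^{T\xbar}/\wh A)\ge\ldim_\Q(T\xbar/A)=\rk T.\]
Applying $f$ to the equations of $V$ gives a variety $V'$ over $\wh B$ with the same properties. By $\lambda$-SEAC there is $(\ybar,e^\ybar)\in V'$ which is generic over $S$, and hence over $\exp(B)$.

We claim that this point is generic over all of $\wh B$. Suppose $\ubar\cdot\ybar=b\in B$ for some non-zero $\ubar\in\Z^n$. Then the point satisfies $\bar Y^\ubar=e^b$, an equation over $\exp(B)$. By genericity the equation holds throughout $V'$, contradicting freeness. So $\ldim_\Q(\ybar/B)=n$, and since $B$ is strong,
\[\td(\ybar,e^\ybar/\wh B)\ge n=\dim V',\]
which proves the claim. Thus $f$ extends to a field embedding with $(\xbar,e^\xbar)\mapsto(\ybar,e^\ybar)$, and $\ybar$ matches $\xbar$ by Lemma~\ref{match}(a).
\end{proof}

\subsection{Uniqueness and homogeneity}

\begin{theorem}\label{homogeneous}
Let $F,M\in\ECF$ have cardinality $\lambda$ and be saturated over their kernels, with $Z(F)$ and $Z(M)$ $\aleph_0$-saturated. Every partial isomorphism of size less than $\lambda$ extends to an isomorphism $F\to M$.
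\end{theorem}
\begin{proof}
Let $f_0$ be the given map and $\mu$ its size. Enumerate $F$ and $M$ in order type $\lambda$. Given $f_\alpha$, apply Proposition~\ref{step} once in each direction to obtain $f_{\alpha+1}$, between subspaces containing the $\alpha$th elements of $F$ and $M$. At limits take unions, which are partial isomorphisms by Lemma~\ref{basic}(d). For $\alpha<\lambda$ the size of $f_\alpha$ is at most $\mu+|\alpha|+\aleph_0$. This is less than $\lambda$, as $\lambda$ is uncountable, so the recursion can always continue. The union of all the $f_\alpha$ is the required isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{existence} gives existence. Given two such models, extend the identity of $R$ by Lemma~\ref{base} and then by Theorem~\ref{homogeneous}.
\end{proof}

\section{Final comments}

By Theorems~\ref{main} and~\ref{not elementary}, the members of \ECF\ are not all elementarily equivalent. However, the extension step gives a form of completeness which does not involve CIT.

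\begin{cor}
If $F,M\in\ECF$ have infinite exponential transcendence degree, and $Z(F)\cong Z(M)$ is $\aleph_0$-saturated, then $F$ and $M$ are $L_{\infty,\omega}$-equivalent.
\end{cor}
\begin{proof}
Consider the partial isomorphisms of finite size, each restricted to its subspace $A$. They preserve and reflect the graphs of $+$, $\cdot$ and $\exp$. By Lemma~\ref{base} there is one, and by Proposition~\ref{step} with $\lambda=\aleph_0$ they form a back-and-forth system.
\end{proof}

Saturation of the integers was used only to solve the congruences in Lemma~\ref{log} and to see that $\lambda$ is uncountable. So Theorem~\ref{main} holds for every $R\models\Th(\Z;+,\cdot)$ whose natural map to the profinite completion of $\Z$ is surjective. This is the very full kernel condition of \cite{KZ}.

\end{document}
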